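\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Pin}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\nsup}[1]{{\sup_{#1}}^{+}}

\begin{document}
\title[Noncommutative helical maximal theorem]{Noncommutative helical maximal theorem and a Nikodym-type estimate in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the noncommutative maximal inequality for the dilates of a nondegenerate curve in $\R^n$, for every $n\ge2$ and in the sharp range $p>n$. The main step is an operator-valued Nikodym-type estimate on $L_{n+1}$. As an application, we obtain maximal and individual ergodic theorems along dilated curves for trace-preserving actions of $\R^n$, including those on quantum Euclidean spaces and quantum tori.
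\end{abstract}
\maketitle

\section{Introduction}

The study of maximal averages over dilates of a curved set began in 1976 with Stein's theorem on spheres \cite{St76}. Bourgain \cite{Bo86} settled the case of the circle, and Mockenhaupt, Seeger and Sogge \cite{MSS} later derived his theorem from local smoothing. Curves in $\R^n$, $n\ge3$, are harder, since the Fourier transform of a measure on such a curve may decay only like $|\xi|^{-1/n}$. Let $\gamma:[0,1]\to\R^n$ be smooth and \emph{nondegenerate}, that is, $\det(\gamma',\dots,\gamma^{(n)})$ does not vanish. Fix a nonnegative $w\in C_c^\infty((0,1))$ of integral one and set
\[
\A_tf(x):=\int_0^1f(x-t\gamma(s))\,w(s)\,ds,\qquad t>0.
\]
The helical maximal problem asks for which $p$ the operator $\sup_t|\A_tf|$ is bounded on $L_p(\R^n)$. The condition $p>n$ is necessary, see \cite{PS,KLO2}. For $n=3$, Pramanik and Seeger \cite{PS} found the first bounds, and the range $p>3$ is due to Ko, Lee and Oh \cite{KLO1} and to Beltran, Guo, Hickman and Seeger \cite{BGHS}. After the progress in \cite{KLO2,GMO,OW}, Gan, Oh and Shin \cite{GOS} have recently reached $p>n$ in all dimensions.

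Noncommutative maximal inequalities are formulated in the spaces of Pisier \cite{Pis98} and Junge \cite{Jun02}, where a family of operators is controlled by a common majorant. Mei \cite{Mei} treated averages over balls in this framework, and Hong \cite{Hong} treated spheres for $n\ge3$. The circular maximal theorem was obtained by Hong, Lai and Wang \cite{HLW}, and Lai and Liu \cite{LL2} then proved the sharp planar local smoothing estimate behind it. Lai and Liu \cite{LL1} also handled variable hypersurfaces, and averages over shrinking pieces of a fixed submanifold. These results do not cover the dilates of a space curve. To our knowledge, for $n\geq3$ no noncommutative maximal inequality for $(\A_t)_{t>0}$ was available for any finite $p$.

In this paper we solve this problem in the full range. Let $(\M,\tau)$ be a semifinite von Neumann algebra and $\N_d:=L_\infty(\R^d)\overline\otimes\M$. The maximal norm is recalled in Section \ref{S2}.

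\begin{theorem}\label{main}
Let $n\ge2$ and $n<p\le\infty$. Then for all $f\in L_p(\N_n)$,
\[
\Big\|\nsup{t>0}\A_tf\Big\|_{L_p(\N_n)}\le C_{p,\gamma,w}\|f\|_{L_p(\N_n)}.
\]
\end{theorem}

The range is sharp, as it is already sharp for $\M=\mathbb C$. We deduce Theorem \ref{main} from the following Nikodym-type estimate, in which each point of the curve carries its own function.

\begin{theorem}\label{nik}
Let $n+1\le q<\infty$, $R\ge2$ and $\varepsilon>0$. Let $(g_s)_{s\in[0,1]}$ be a measurable family in $L_q(\N_n)$ with $\supp\hat g_s\subset[-R,R]^n$. Then
\[
\Big\|\nsup{1\le t\le2}\int_0^1g_s(\cdot-t\gamma(s))\,ds\Big\|_q\le C_{q,\gamma,\varepsilon}R^\varepsilon\Big(\int_0^1\|g_s\|_q^q\,ds\Big)^{1/q}.
\]
\end{theorem}

Now let $\pi$ be a weak* continuous action of $\R^n$ on $\M$ by trace-preserving $*$-automorphisms. Examples are the translation actions on quantum Euclidean spaces and on quantum tori. Put $\A_t^\pi x:=\int_0^1\pi_{t\gamma(s)}(x)w(s)\,ds$, and let $\mathsf F$ be the mean ergodic projection onto the fixed points of $\pi$.

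\begin{theorem}\label{erg}
Let $n<p<\infty$ and $x\in L_p(\M)$. Then $\|\sup^+_{t>0}\A_t^\pi x\|_p\le C_{p,\gamma,w}\|x\|_p$. Moreover, $\A_t^\pi x$ converges bilaterally almost uniformly to $x$ as $t\to0$, and to $\mathsf Fx$ as $t\to\infty$.
\end{theorem}

Our starting point is the method of \cite{HLW}. There the maximal norm is dominated by a space-time norm through an operator-valued Sobolev embedding. The space-time norm is expanded in products $x^*y$, so that \emph{differences} of frequency sets appear, and is reduced to row and column square functions. A single application of the embedding cannot give Theorem \ref{main} for $n\ge5$, because the required local smoothing estimate is false even for scalars \cite{BH}. Gan, Oh and Shin avoid this by selecting one time $t(x)$ for each point $x$, which is impossible for operators.

We keep the operator order instead. A sum of positive functions with Fourier supports in boxes is dominated by sums of the same kind with boxes closer to a ball (Proposition \ref{key}). The Sobolev embedding is then needed only for balls, where it loses nothing. The oscillating terms are estimated in $L_{2j}$, $1\le j\le n$, through alternating sums of $2j$ frequency sets. The main difficulty is that the rows and the columns of one operator may see different numbers of overlapping terms. We use positivity to remove the matrix blocks where this happens, by pinching at every scale (Lemma \ref{rec}).

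\begin{remark}\rm
The idea of bounding the overlap of planks by combining the high-low method \cite{GSW} with refined decoupling \cite{GIOW} is used in \cite{GOS} for scalar functions, and Lemma \ref{rec} plays the role of refined decoupling here. Related multiscale boxes appear in \cite{GGW,GMO}. The reduction from a cone to a curve follows \cite{PS}, and Lemma \ref{geo} is a form of the biorthogonality in \cite{GGPRY}. We do not use the results of these papers. In particular, for $\M=\mathbb C$ we obtain a different proof of the theorem of \cite{GOS}, which needs neither the decoupling theorem for curves nor wave envelope estimates.
\end{remark}

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{S2} collects the notions and tools that we need.
\item Section \ref{S3} reduces Theorems \ref{main} and \ref{nik} to Proposition \ref{key}.
\item Section \ref{S4} proves Proposition \ref{key}, and Section \ref{S5} proves two scalar lemmas used on the way.
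\item Section \ref{S6} proves Theorem \ref{erg} by transference.
\end{itemize}

\noindent\textbf{Notation:} For numbers or self-adjoint operators, $X\lesssim Y$ means $X\le CY$. Constants may depend on $\gamma$, $w$ and the exponents, but never on $\M$. The trace of $\N_d$ is $\Tr$. The centre of an interval $I$ is $s_I$. We fix an even $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$.

\section{Preliminaries}\label{S2}

\subsection{Noncommutative $L_p$ spaces}
We refer to \cite{PX} for the basic theory. Let $e_1,\dots,e_N$ be projections with sum $1$, some of which may be zero. The associated \emph{pinching} is $\Pin(x):=\sum_me_mxe_m$. It is the average of the conjugations by $v^k$, $0\le k<N$, where $v=\sum_me^{2\pi im/N}e_m$. Hence $\Pin$ is positive and contractive on every $L_p$, and
\begin{equation}\label{pinch}
\Pin(x)^*\Pin(x)\le\Pin(x^*x),\qquad y\le N\Pin(y)\quad\text{for }y\ge0.
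\end{equation}
The second estimate is Hayashi's pinching inequality \cite{Hay}.

Part (ii) of the next lemma is the subadditivity of the sandwiched R\'enyi trace functional \cite{Bei,FL}. We include an interpolation proof in the manner of \cite{Bei}.

\begin{lemma}\label{weights}
Let $j\ge1$ and $\alpha=\frac{j-1}{2j}$. Let $S,S',S_k\in\M$ be positive and invertible.

{\rm(i)} If $S\le\lambda S'$, then $\|x(S')^{-\alpha}\|_{2j}^{2j}\le\lambda^{j-1}\|xS^{-\alpha}\|_{2j}^{2j}$.

{\rm(ii)} If $S=\sum_kS_k$ is a finite sum, then
\[
\Big\|\Big(\sum_kx_k^*x_k\Big)^{1/2}S^{-\alpha}\Big\|_{2j}^{2j}\le\sum_k\|x_kS_k^{-\alpha}\|_{2j}^{2j}.
\]
\end{lemma}
\begin{proof}
Since $0\le2\alpha\le1$, we have $(S')^{-2\alpha}\le\lambda^{2\alpha}S^{-2\alpha}$, which gives (i). For (ii), map $(y_k)$ to the column with entries $y_kS_k^{z/2}S^{-z/2}$. For $\Re z=0$ this is an isometry from $\ell_2(L_2)$ into $L_2$. For $\Re z=1$ it is a contraction from $\ell_\infty(L_\infty)$ into $L_\infty$, because $S=\sum_kS_k$. By analytic interpolation it is a contraction from $\ell_{2j}(L_{2j})$ into $L_{2j}$ for $z=2\alpha$. Take $y_k=x_kS_k^{-\alpha}$.
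\end{proof}

\begin{lemma}[Pisier \cite{Pis00}]\label{pisier}
Let $j\geq1$ be an integer and $(d_k)$ a finite family in $L_{2j}(\M)$. Suppose that $\tau(d_{k_1}^*d_{k_2}\cdots d_{k_{2j-1}}^*d_{k_{2j}})=0$ whenever $k_1,\dots,k_{2j}$ are distinct. Then
\[
\Big\|\sum_kd_k\Big\|_{2j}\le C_j\max\Big\{\Big\|\sum_kd_k^*d_k\Big\|_j^{1/2},\Big\|\sum_kd_kd_k^*\Big\|_j^{1/2}\Big\}.
\]
\end{lemma}

\subsection{Noncommutative $\ell_\infty$-valued $L_p$ spaces}
The notation $\|\sup_t^+x_t\|_p$ stands for the norm of $(x_t)$ in $L_p(\M;\ell_\infty)$. For self-adjoint $x_t$,
\[
\Big\|\nsup{t}x_t\Big\|_p=\inf\{\|a\|_p:-a\le x_t\le a\ \text{for all }t\}.
\]
General families are handled through their real and imaginary parts. The norm is the supremum of the norms of the finite subfamilies, and these spaces form a complex interpolation scale in $p$, see \cite{JX}. Since $a_k\le(\sum_ka_k^p)^{1/p}$ for $a_k\ge0$, we have
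\begin{equation}\label{lp}
\Big\|\nsup{k,t}x_{k,t}\Big\|_p^p\lesssim\sum_k\Big\|\nsup{t}x_{k,t}\Big\|_p^p.
\end{equation}

\begin{lemma}[{\cite[Lemma 3.6]{HLW}}]\label{sob}
Let $2\le p<\infty$, let $I\subset\R$ be an interval with $|I|\ge1/\lambda$, and let $F:I\to L_p(\M)$ be of class $C^1$. Then
\[
\Big\|\nsup{t\in I}F(t)\Big\|_p^p\lesssim\lambda\int_I\|F\|_p^p\,dt+\lambda^{1-p}\int_I\|F'\|_p^p\,dt.
\]
\end{lemma}
\begin{proof}
We may assume $F=F^*$. If $t\in I_t\subset I$ and $|I_t|=1/\lambda$, then $\pm F(t)\le\lambda\int_{I_t}|F|+\int_{I_t}|F'|$. As $x^{1/p}$ is operator concave and operator monotone, $\lambda\int_{I_t}|F|\le(\lambda\int_I|F|^p)^{1/p}$. The same holds for $F'$.
\end{proof}

\subsection{Frequency boxes}
Fix a nonnegative Schwartz function $\chi$ on $\R^d$ with integral one and $\supp\hat\chi\subset[-1,1]^d$. By Poisson summation, $\sum_{u\in\Z^d}\chi(\cdot-u)=1$. Let $\phi$ be $\chi*(1+|\cdot|)^{-d-1}$, normalized to have integral one. Then $\phi\approx(1+|\cdot|)^{-d-1}$ and $\supp\hat\phi\subset[-1,1]^d$.

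A \emph{box} is a set $B=\{\zeta:Q^{\mathsf T}\zeta\in[-1,1]^d\}$ with $Q$ invertible. Put
\[
\phi_B(z):=|\det Q|^{-1}\phi(Q^{-1}z),\qquad\langle z\rangle_B:=\Big(1+\sup_{\zeta\in B}|z\cdot\zeta|\Big)^{d+1}.
\]
Thus $\supp\hat\phi_B\subset B$ and $\phi_B\approx|\det Q|^{-1}\langle\cdot\rangle_B^{-1}$. If $g=g^*$ and $\supp\hat g\subset KB$ with $K\ge1$, then $g$ is reproduced by a real kernel bounded by $CK^d\phi_B$. So
\begin{equation}\label{dom}
\pm g\lesssim K^d\,|g|*\phi_B.
\end{equation}
If $g\ge0$ and $B\subset CB'$, then $A=g*\phi_B$ varies slowly:
\begin{equation}\label{slow}
A(z)\lesssim\langle z-z'\rangle_{B'}\,A(z')\qquad\text{for all }z,z'.
\end{equation}

For $\zeta=(\xi,\xi_{n+1})\in\R^{n+1}$ let $P_\zeta(s):=\xi\cdot\gamma(s)+\xi_{n+1}$. Nondegeneracy means that $|\zeta|\approx\max_{0\le i\le n}|P_\zeta^{(i)}(s)|$, uniformly in $s$. For a positive sequence $c=(c_0,\dots,c_n)$ define the box
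\[
B_s(c):=\{\zeta:|P_\zeta^{(i)}(s)|\le c_i,\ 0\le i\le n\}.
\]
If $c_0\le\dots\le c_n$, $0<\delta\le1$ and $\delta c_{i+1}\le c_i$ for all $i<n$, then
\begin{equation}\label{taylor}
B_s(c)\subset CB_{s'}(c)\qquad\text{for }|s-s'|\le\delta.
\end{equation}
Indeed, for $\zeta\in B_s(c)$ Taylor's formula gives $|P^{(i)}_\zeta(s')|\lesssim\sum_{k=i}^nc_k\delta^{k-i}+c_n\delta^{n+1-i}\lesssim c_i$.

\section{Proof of the main theorems}\label{S3}

\subsection{Proof of Theorem \ref{main}}
Let $\beta\in C_c^\infty((1/2,2))$ be real with $\sum_{l\in\Z}\beta(2^{-l}r)=1$ for $r>0$. Let $\Delta_R$ be the Fourier multiplier with symbol $\beta(|\xi|/R)$.

\begin{proposition}\label{local}
For $2\le p<\infty$, $R\ge2$ and $\varepsilon>0$,
\[
\Big\|\nsup{1\le t\le2}\A_t\Delta_Rf\Big\|_p\lesssim_\varepsilon R^\varepsilon\max\big\{R^{\frac1p-\frac1n},R^{-\frac1{np}}\big\}\|f\|_p.
\]
\end{proposition}

Assume this for the moment. The case $p=\infty$ of Theorem \ref{main} is trivial. For $n<p<\infty$, the constant in Proposition \ref{local} is $O(R^{-\delta})$ for some $\delta>0$. For $2^k\le t<2^{k+1}$ write
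\[
\A_tf=K_t*f+\sum_{l\ge1}\A_t\Delta_{2^{l-k}}f.
\]
Here $|K_t(x)|\lesssim t^{-n}(1+|x|/t)^{-n-1}$. So for $f\ge0$, the terms $\pm K_t*f$ are dominated by a summable combination of averages over balls. These satisfy the $L_p$ maximal inequality by \cite[Theorem 3.3]{Mei}.

Let $\tilde\Delta_R=\Delta_{R/2}+\Delta_R+\Delta_{2R}$. By \eqref{lp}, dilation and Proposition \ref{local},
\[
\Big\|\nsup{k\in\Z,\ 2^k\le t<2^{k+1}}\A_t\Delta_{2^{l-k}}f\Big\|_p^p\lesssim2^{-\delta pl}\sum_k\|\tilde\Delta_{2^{l-k}}f\|_p^p\lesssim2^{-\delta pl}\|f\|_p^p.
\]
The last step follows by interpolation between $p=2$ and $p=\infty$. Summing in $l$ proves Theorem \ref{main}.

\subsection{Proof of Proposition \ref{local}}
We use Theorem \ref{nik} and a cutoff to the stationary points of the phase, which is constructed in Section \ref{S5}.

\begin{lemma}\label{cutoff}
Let $0<\varepsilon<1/4$ and let $R$ be large. There is a smooth function $m(s,\xi)$ with the following properties.

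{\rm(i)} Each $m(s,\cdot)$ is the Fourier transform of a measure of mass $O(\log R)$.

{\rm(ii)} For $R/2\le|\xi|\le2R$, we have $|\{s:m(s,\xi)\ne0\}|\lesssim R^{\varepsilon-1/n}$.

{\rm(iii)} For such $\xi$, $1\le t\le2$, $i=0,1$ and every $N$,
\[
\partial_t^i\int_0^1e^{-it\xi\cdot\gamma(s)}(1-m(s,\xi))w(s)\,ds=O_{N,\varepsilon}(R^{-N}).
\]
\end{lemma}

For bounded $R$ the proposition follows from Lemma \ref{sob}, so let $R$ be large. By van der Corput's lemma \cite[Chapter VIII]{St93}, the symbol of $\A_t\Delta_R$ is $O(R^{-1/n})$ and its $t$-derivative is $O(R^{1-1/n})$. Plancherel's theorem and Lemma \ref{sob} with $\lambda=R$ give the case $p=2$.

Next let $p\ge n+1$. Put $f_s=m(s,D)\Delta_Rf$ and write
\[
\A_t\Delta_Rf=\int_0^1f_s(\cdot-t\gamma(s))w(s)\,ds+\mathcal R_tf.
\]
The maximal norm of $(\mathcal R_t)_{1\le t\le2}$ is $O(R^{-N})$ on $L_2$, by (iii) and Lemma \ref{sob}. It is $O(\log R)$ on $L_\infty$, by (i). Hence it is $O(R^{-1})$ on $L_p$. Also (i) and (ii) give
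\[
\int_0^1\|f_s\|_2^2\,ds\lesssim(\log R)^2R^{\varepsilon-1/n}\|f\|_2^2,\qquad\sup_s\|f_s\|_\infty\lesssim\log R\,\|f\|_\infty.
\]
By interpolation, $\int_0^1\|f_s\|_p^p\,ds\lesssim(\log R)^pR^{\varepsilon-1/n}\|f\|_p^p$. Theorem \ref{nik}, applied to $w(s)f_s$, now proves the proposition for $p\ge n+1$. Since $-\frac1{n(n+1)}=\frac1{n+1}-\frac1n$, the case $2<p<n+1$ follows by interpolation.

\subsection{Proof of Theorem \ref{nik}}\label{S33}
From here to the end of Section \ref{S4}, we set $p=n+1$. Call $\ell=(\ell_1,\dots,\ell_n)$ a \emph{shape} if $0<\ell_1\le\dots\le\ell_n\le1$. Put $\ell_{n+1}:=1$, and define $b=b(\ell)$ by
\[
b_0:=1,\qquad b_i:=(\ell_1\cdots\ell_i)^{-1}\quad(1\le i\le n).
\]
Let $V(\ell)\ge1$ be the least constant such that
\[
\Big\|\nsup{t\in\R}\int_0^1g_s(\cdot,t)\,ds\Big\|_{L_p(\N_n)}^p\le V(\ell)\int_0^1\|g_s\|_{L_1(\N_{n+1})}\,ds
\]
for all $\M$ and all integrable families in $L_1(\N_{n+1})$ with $0\le g_s\le1$ and $\supp\hat g_s\subset B_s(b)$. By homogeneity and dilation, if $0\le g_s\le\mu$ and $\supp\hat g_s\subset rB_s(b)$, then
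\begin{equation}\label{scale}
\Big\|\nsup{t\in\R}\int_0^1g_s(\cdot,t)\,ds\Big\|_p^p\le V(\ell)\,r\mu^n\int_0^1\|g_s\|_1\,ds.
\end{equation}

\begin{proposition}\label{restricted}
For $R\ge2$ and $\varepsilon>0$, we have $V(R^{-1},1,\dots,1)\lesssim_\varepsilon R^\varepsilon$.
\end{proposition}

We deduce Theorem \ref{nik} by a Marcinkiewicz-type argument (compare \cite{JX,Dir}). With $B=[-R,R]^n$, consider the positive maps
\[
\mathcal K_tg:=\int_0^1(g_s*\phi_B)(\cdot-t\gamma(s))\,ds,\qquad1\le t\le2,
\]
defined on the $L_q$ spaces of $L_\infty([0,1])\overline\otimes\N_n$. By \eqref{dom}, it suffices to show that
\begin{equation}\label{Kt}
\Big\|\nsup{1\le t\le2}\mathcal K_tg\Big\|_q\lesssim R^\varepsilon\|g\|_q.
\end{equation}
Lemma \ref{sob} gives this for $q=2$ with $R^{1/2}$ in place of $R^\varepsilon$. So the case $q=p$ follows from the case $q>p$ by interpolation. Let $q>p$.

First let $e=(e_s)$ be a projection of finite trace. Take an integrable $\vartheta:\R\to(0,1]$ with $\supp\hat\vartheta\subset[-1,1]$. The function $\vartheta(t)(e_s*\phi_B)(x-t\gamma(s))$ has Fourier support where $|\xi|\lesssim R$ and $|P_\zeta(s)|\le1$, and hence in $CB_s(1,R,\dots,R)$. By Proposition \ref{restricted} and \eqref{scale}, there is $a$ with
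\[
\mathcal K_te\le a\quad(1\le t\le2),\qquad\|a\|_p^p\lesssim R^\varepsilon\|e\|_1.
\]
Since $0\le\mathcal K_te\le1$ and $x/(1+x)$ is operator monotone, we may replace $a$ by $2a(1+a)^{-1}$. Thus we may assume $a\le2$.

Now let $g\ge0$. Let $e_m=1_{(2^{m-1},2^m]}(g)$ for $m\in\Z$, and let $a_m$ be the majorant just found for $e_m$. By density we may assume that finitely many $e_m$ are nonzero. Then $\mathcal K_tg\le a:=\sum_m2^ma_m$ and $\sum_{m<k}2^ma_m\le2^{k+1}$. With $\delta=(q-p)/2$, the inequalities of Chebyshev and H\"older give
\[
\Tr1_{(2^{k+2},\infty)}(a)\le2^{-kp}\Big\|\sum_{m\ge k}2^ma_m\Big\|_p^p\lesssim\sum_{m\ge k}2^{(m-k)(p+\delta)}\|a_m\|_p^p.
\]
Multiplying by $2^{kq}$ and summing over $k$, we get
\[
\|a\|_q^q\lesssim\sum_m2^{mq}\|a_m\|_p^p\lesssim R^\varepsilon\|g\|_q^q.
\]
This proves \eqref{Kt}.

\subsection{Proof of Proposition \ref{restricted}}
We begin with two simple bounds. The function $G=\int_0^1g_s\,ds$ in the definition of $V(\ell)$ has Fourier support in $\{|\zeta|\lesssim b_n\}$, and $\|G\|_p^p\le\|G\|_1$. So Lemma \ref{sob} and Bernstein's inequality give
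\begin{equation}\label{triv}
V(\ell)\lesssim b_n.
\end{equation}
Next, if $K^{-1}\le\ell_i/\ell_i'\le K$ for all $i$, then $B_s(b(\ell))\subset K^nB_s(b(\ell'))$. So \eqref{dom} gives
\begin{equation}\label{comp}
V(\ell)\lesssim K^{n(n+1)^2}V(\ell').
\end{equation}
The following recursive estimate is the heart of the paper.

\begin{proposition}\label{key}
For each $T\ge1$ there are $C_T,\sigma_T>0$ with the following property. Let $\ell$ be a shape with $\ell_1=\dots=\ell_j=\rho$ and $\ell_{j+1}=L$, where $1\le j\le n$. Suppose that $\rho,L,K,\sigma$ are integer powers of $2$ and
\[
\sigma\le\sigma_T,\qquad\sigma^{-j-1}\le K,\qquad K^2\le L/\rho\le\sigma^{-T}.
\]
Let $\ell^{\lo}$ be obtained from $\ell$ by replacing $\ell_j$ by $K\ell_j$ and, if $j<n$, $\ell_{j+1}$ by $\ell_{j+1}/K$. Let $\ell^{\hi}$ be obtained by replacing each of $\ell_1,\dots,\ell_j$ by $L$. Then
\[
V(\ell)\le C_T\Big(\log\frac1\rho\Big)^{C_T}\Big(\sigma^{-(n+1)^2}V(\ell^{\lo})+K^{6n}V(\ell^{\hi})\Big).
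\]
\end{proposition}

Assume this. On the compact set $\mathcal D=\{a\in\R^n:1\ge a_1\ge\dots\ge a_n\ge0\}$ define
\[
v(a):=\limsup_{R\to\infty}\frac{\log V(R^{-a_1},\dots,R^{-a_n})}{\log R}.
\]
By \eqref{triv}, $v$ is finite and $v(0)=0$. By \eqref{comp}, $v$ is Lipschitz. It suffices to show that $v^*:=\max v$ equals $0$.

Suppose that $v^*>0$. Among the points where $v=v^*$, choose $a$ for which $\Sigma(a):=\sum_i(n+1-i)a_i$ is smallest. Then $a\ne0$. Put $a_{n+1}=0$, and let $j$ be the largest index with $a_j=a_1$. We make three choices in turn.

Let $a^{\hi}$ be obtained by replacing $a_1,\dots,a_j$ by $a_{j+1}$. Then $\Sigma(a^{\hi})<\Sigma(a)$, so $v(a^{\hi})<v^*$. Choose $\kappa>0$ such that
\[
2\kappa<a_j-a_{j+1},\qquad6n\kappa+v(a^{\hi})<v^*.
\]
Let $a^{\lo}\in\mathcal D$ be obtained by subtracting $\kappa$ from $a_j$ and, if $j<n$, adding $\kappa$ to $a_{j+1}$. Then $\Sigma(a^{\lo})=\Sigma(a)-\kappa$, so $v(a^{\lo})<v^*$. Finally choose $\varsigma>0$ such that
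\[
(n+1)\varsigma<\kappa,\qquad(n+1)^2\varsigma+v(a^{\lo})<v^*.
\]
For large $R$, apply Proposition \ref{key} with $T=2/\varsigma$, and with $\ell_i$, $K$, $\sigma$ equal to $R^{-a_i}$, $R^\kappa$, $R^{-\varsigma}$ rounded down to powers of $2$. The rounding costs a constant, by \eqref{comp}. We obtain
\[
v(a)\le\max\big\{(n+1)^2\varsigma+v(a^{\lo}),\ 6n\kappa+v(a^{\hi})\big\}<v^*.
\]
This contradiction proves Proposition \ref{restricted}.

\section{Proof of Proposition \ref{key}}\label{S4}

In this section implicit constants may depend on $T$. Let $(g_s)$ be as in the definition of $V(\ell)$, and put
\[
b=b(\ell),\qquad h=b_j=\rho^{-j},\qquad\alpha=\tfrac{j-1}{2j},\qquad N=2\log_2(1/\rho)+3.
\]

\subsection{Some decompositions}
The letter $\theta$ denotes a dyadic subinterval of $[0,1]$ of length $\rho$. Put $g_\theta=\rho^{-1}\int_\theta g_s\,ds$. Then $0\le g_\theta\le1$, and $\supp\hat g_\theta\subset CB_{s_\theta}(b)$ by \eqref{taylor}. The sequence $b^{\lo}=b(\ell^{\lo})$ agrees with $b$, except that $b^{\lo}_j=h/K$. Define
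\[
W_\theta:=B_{s_\theta}(b^{\lo}),\qquad A_\theta:=g_\theta*\phi_{W_\theta}.
\]
Let $\zeta_\theta$ be the vector with $P_{\zeta_\theta}^{(j)}(s_\theta)=h/K$ and $P_{\zeta_\theta}^{(i)}(s_\theta)=0$ for the other $i\le n$.

Take an even real $\omega\in C_c^\infty((-1,1))$ with $\sum_{\nu\in\Z}\omega(\cdot-\nu)=1$. Let $F_\theta^\nu$ be the image of $g_\theta$ under the multiplier
\[
\omega\big(Kh^{-1}P_\zeta^{(j)}(s_\theta)-\nu\big)\prod_{0\le i\le n,\ i\ne j}\eta\big(P_\zeta^{(i)}(s_\theta)/(Cb_i)\big).
\]
Then $g_\theta=\sum_{|\nu|\le CK}F_\theta^\nu$ and $(F_\theta^\nu)^*=F_\theta^{-\nu}$. The multiplier is a fixed bump function adapted to $\nu\zeta_\theta+CW_\theta$, so its kernel is $O(\phi_{W_\theta})$. Hence
\begin{equation}\label{pieces}
\pm\Re F_\theta^\nu\lesssim A_\theta,\qquad\pm\Im F_\theta^\nu\lesssim A_\theta.
\end{equation}
With $\mathcal V:=\{\nu\in\Z:\sigma^{-j-1}<|\nu|\le CK\}$, it follows that
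\begin{equation}\label{hilo}
g_\theta\lesssim KA_\theta,\qquad g_\theta\le C\sigma^{-j-1}A_\theta+\sum_{\nu\in\mathcal V}F_\theta^\nu.
\end{equation}

Next we group the intervals $\theta$. The intervals of \emph{generation} $k$ are the dyadic subintervals of $[0,1]$ of length $K\rho\sigma^{-k}$. Here $0\le k\le k_0$, and $k_0\le T$ is the largest integer for which this length is at most $L/K$. The \emph{children} of an interval of generation $k\ge1$ are its subintervals of generation $k-1$. For an interval $I$ of any generation put
\[
G_I:=\sum_{\theta\subset I}g_\theta,\qquad A_I:=\sum_{\theta\subset I}A_\theta,\qquad S_I:=A_I+|I|\,1,\qquad E_I:=\sum_{\theta\subset I}\|g_\theta\|_1.
\]
Then $\rho\le S_I\le1+1/\rho$, and $S_I$ is the sum of the $S_{I'}$ over the children $I'$ of $I$. Define
\[
W_I:=B_{s_I}(c),\qquad c_i:=\begin{cases}(h/K)|I|^{j-i},&i\le j,\\ b_i,&i>j.\end{cases}
\]
Since $K\rho\le|I|\le L/K$, the sequence $c$ is nondecreasing, $|I|c_{i+1}\le c_i$, and $b_i^{\lo}\le c_i$. So \eqref{taylor} gives
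\begin{equation}\label{nest}
W_\theta\subset CW_I\quad(\theta\subset I),\qquad W_{I'}\subset CW_I\quad(I'\text{ a child of }I).
\end{equation}
In particular, \eqref{slow} holds for $A_I$ and for $S_I$, with $B'=W_I$.

We need the following geometric fact, which is proved in Section \ref{S5}.

\begin{lemma}\label{geo}
For each $\Lambda\ge1$, the following holds if $\sigma$ is small enough in terms of $\Lambda$ and $\gamma$. Let $\nu\in\mathcal V$, and let $I_1,\dots,I_{2j}$ be distinct, pairwise non-adjacent children of $I$. If $\theta_i\subset I_i$ and $\zeta_i\in\nu\zeta_{\theta_i}+\Lambda W_I$, then $\sum_{i=1}^{2j}(-1)^i\zeta_i\ne0$.
\end{lemma}

\subsection{An $L_{2j}$ estimate}

\begin{lemma}\label{rec}
There are constants $C_k$, depending only on $k$ and $\gamma$, such that the following holds if $\sigma_T$ is small enough. For each interval $I$ of generation $k$ there are $F_I^\nu\in L_1(\N_{n+1})\cap\N_{n+1}$, $\nu\in\mathcal V$, with $(F_I^\nu)^*=F_I^{-\nu}$ and
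\begin{align}
\supp\widehat{F_I^\nu}&\subset\bigcup_{\theta\subset I}(\nu\zeta_\theta+C_kW_I),\label{ra}\\
G_I&\le N^k\Big(C_k\sigma^{-j-1}A_I+\sum_{\nu\in\mathcal V}F_I^\nu\Big),\label{rb}\\
\sum_{\nu\in\mathcal V}\|F_I^\nu S_I^{-\alpha}\|_{2j}^{2j}&\le C_kK^{j+1}E_I.\label{rc}
\end{align}
\end{lemma}

\begin{proof}
For $k=0$ take $F_I^\nu=\sum_{\theta\subset I}F_\theta^\nu$. Then \eqref{ra} and \eqref{rb} follow from \eqref{nest} and \eqref{hilo}. By \eqref{pieces}, $F_I^\nu=A_I^{1/2}YA_I^{1/2}$ with $\|Y\|_\infty\lesssim1$. We have $A_I\le K$ and $A_I^{1/2}S_I^{-\alpha}\le A_I^{1/(2j)}$. Hence
\[
\|F_I^\nu S_I^{-\alpha}\|_{2j}^{2j}\lesssim K^j\|A_I\|_1=K^jE_I.
\]
Since $|\mathcal V|\lesssim K$, this gives \eqref{rc}.

Now let $I$ be of generation $k+1$, and let $I'$ run over its children. Put $H^\nu=\sum_{I'}F_{I'}^\nu$. Let $Q$ be the matrix of the box $W_I$. For $u\in\Z^{n+1}$ set
\[
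z_u=Qu,\quad\chi_u(z)=\chi(Q^{-1}z-u),\quad\psi_u(z)=\phi(Q^{-1}z-u),\quad m_u(z)=\langle z-z_u\rangle_{W_I}.
\]
Both $\chi_u$ and $\psi_u$ have Fourier support in $W_I$. Moreover
\[
\sum_u\chi_u=1,\qquad\psi_u\approx m_u^{-1},\qquad\sum_um_u^{-1}\lesssim1,\qquad\chi_u\lesssim_Dm_u^{-D}\ \text{ for every }D.
\]
Let $e_{u,i}=1_{(2^{i-1},2^i]}(S_I(z_u))\in\M$ for $i\in\Z$. At most $N$ of these projections are nonzero. Let $\Pin_u$ be the associated pinching, and let $\tilde S_u=\sum_i2^ie_{u,i}$. Then $\Pin_u$ fixes $A_I(z_u)$, and every element of its range commutes with $\tilde S_u$. By \eqref{slow},
\begin{equation}\label{Scomp}
m_u(z)^{-1}\tilde S_u\lesssim S_I(z)\lesssim m_u(z)\tilde S_u.
\end{equation}
We define
\[
F_I^\nu(z):=\sum_u\chi_u(z)\,\Pin_u(H^\nu(z)).
\]
As $\Pin_u$ does not depend on $z$, it does not enlarge Fourier supports. So \eqref{ra} follows from \eqref{nest}. The symmetry in $\nu$ is clear.

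\emph{Proof of \eqref{rb}.} Put $X=C_k\sigma^{-j-1}A_I+\sum_\nu H^\nu$. By the induction hypothesis, $X\ge N^{-k}G_I\ge0$. Thus \eqref{pinch} gives
\[
X(z)\le N\sum_u\chi_u(z)\Pin_u(X(z)).
\]
Using \eqref{slow} twice,
\[
\Pin_u(A_I(z))\lesssim m_u(z)\Pin_u(A_I(z_u))=m_u(z)A_I(z_u)\lesssim m_u(z)^2A_I(z).
\]
Since $\sum_u\chi_um_u^2\lesssim1$, we obtain \eqref{rb}.

\emph{Proof of \eqref{rc}.} Fix $\nu$. By convexity, \eqref{Scomp} and Lemma \ref{weights}(i),
\begin{equation}\label{cells}
\begin{aligned}
\|F_I^\nu S_I^{-\alpha}\|_{2j}^{2j}&\lesssim\sum_u\int\chi_um_u^{j-1}\big\|\Pin_u(H^\nu(z))\tilde S_u^{-\alpha}\big\|_{L_{2j}(\M)}^{2j}\,dz\\
&\lesssim\sum_u\Big\|\sum_{I'}d_{u,I'}\Big\|_{2j}^{2j},
\end{aligned}
\end{equation}
where $d_{u,I'}:=\psi_u\Pin_u(F_{I'}^\nu)\tilde S_u^{-\alpha}$. The Fourier support of $d_{u,I'}$ lies in $\bigcup_{\theta\subset I'}(\nu\zeta_\theta+\Lambda W_I)$, where $\Lambda$ depends only on $T$ and $\gamma$. We choose $\sigma_T$ so that Lemma \ref{geo} applies to this $\Lambda$.

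Split the children into two classes, each free of adjacent pairs. An alternating product of $2j$ distinct terms $d_{u,I'}$ from one class has compact Fourier support not containing the origin. Its trace is therefore zero. Lemma \ref{pisier}, applied to each class, yields
\begin{equation}\label{rowcol}
\Big\|\sum_{I'}d_{u,I'}\Big\|_{2j}^{2j}\lesssim\Big\|\sum_{I'}d_{u,I'}^*d_{u,I'}\Big\|_j^j+\Big\|\sum_{I'}d_{u,I'}d_{u,I'}^*\Big\|_j^j.
\end{equation}
Put $\Xi^\nu=\sum_{I'}(F_{I'}^\nu)^*F_{I'}^\nu$. By \eqref{pinch},
\[
\sum_{I'}d_{u,I'}^*d_{u,I'}\le\psi_u^2\,\Pin_u\big(\tilde S_u^{-\alpha}\Xi^\nu\tilde S_u^{-\alpha}\big).
\]
Because $\Pin_u(F_{I'}^\nu)$ commutes with $\tilde S_u$, the weight can be moved to the other side in the row term. Hence also
\[
\sum_{I'}d_{u,I'}d_{u,I'}^*\le\psi_u^2\,\Pin_u\big(\tilde S_u^{-\alpha}\Xi^{-\nu}\tilde S_u^{-\alpha}\big).
\]
This is the purpose of the pinching. Now use the contractivity of $\Pin_u$, then \eqref{Scomp} with Lemma \ref{weights}(i), and then Lemma \ref{weights}(ii). At each point $z$ we get
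\begin{align*}
\big\|\Pin_u\big(\tilde S_u^{-\alpha}\Xi^{\pm\nu}\tilde S_u^{-\alpha}\big)\big\|_{L_j(\M)}^j&\lesssim m_u^{j-1}\big\|(\Xi^{\pm\nu})^{1/2}S_I^{-\alpha}\big\|_{L_{2j}(\M)}^{2j}\\
&\le m_u^{j-1}\sum_{I'}\big\|F_{I'}^{\pm\nu}S_{I'}^{-\alpha}\big\|_{L_{2j}(\M)}^{2j}.
\end{align*}
We insert this into \eqref{rowcol} and \eqref{cells}, and use $\sum_u\psi_u^{2j}m_u^{j-1}\lesssim1$. Summing over $\nu$ gives
\[
\sum_\nu\|F_I^\nu S_I^{-\alpha}\|_{2j}^{2j}\le C\sum_{I'}\sum_\nu\|F_{I'}^\nu S_{I'}^{-\alpha}\|_{2j}^{2j},
\]
with $C$ depending only on $\gamma$. This closes the induction.
\end{proof}

\subsection{End of the proof}
Let $J$ run over the intervals of generation $k_0$, and put $Z=|J|/\rho$. Since $|J|>\sigma L/K$, we have $L/\rho\le K^2Z$. Put $F_J=\sum_\nu F_J^\nu$ and $\lambda=C_{k_0}\sigma^{-j-1}$. Lemma \ref{rec} and H\"older's inequality in $\nu$ give
\begin{equation}\label{root}
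G_J\le N^{k_0}(\lambda A_J+F_J),\qquad\|F_JS_J^{-\alpha}\|_{2j}^{2j}\lesssim K^{3j}E_J.
\end{equation}
As $0\le A_J\le Z$, the following projections in $\N_{n+1}$ have sum $1$:
\[
e_0=1_{[0,1]}(A_J),\qquad e_m=1_{(2^{m-1},2^m]}(A_J)\quad(1\le m\le\log_2Z).
\]
Define $r_{J,0}:=e_0G_Je_0$, and for $m\ge1$,
\[
r_{J,m}:=\big(e_mG_Je_m-N^{k_0}(\lambda+1)2^me_m\big)_+.
\]
We claim that for all $m\ge0$,
\begin{equation}\label{rm}
0\le r_{J,m}\lesssim K2^m,\qquad\|r_{J,m}\|_1\lesssim N^{k_0}K^{3j}2^{-mj}E_J.
\end{equation}
The first bound follows from $G_J\lesssim KA_J$. The second is clear for $m=0$. For $m\ge1$, \eqref{root} gives
\[
e_mG_Je_m-N^{k_0}(\lambda+1)2^me_m\le N^{k_0}(e_mF_Je_m-2^me_m).
\]
The trace of the positive part is monotone, and $\|S_J^\alpha e_m\|_\infty^{2j}\lesssim2^{m(j-1)}$. Therefore
\[
\|r_{J,m}\|_1\le N^{k_0}2^{-m(2j-1)}\|e_mF_Je_m\|_{2j}^{2j}\lesssim N^{k_0}2^{-mj}\|F_JS_J^{-\alpha}\|_{2j}^{2j},
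\]
which proves \eqref{rm}. By \eqref{pinch} and $\sum_{m\ge1}2^me_m\le2A_J$,
\begin{equation}\label{split}
G_J\lesssim N^{k_0+1}\lambda A_J+N\sum_mr_{J,m}.
\end{equation}

It remains to restore the Fourier supports. Let $b^{\hi}=(L/\rho)^jb(\ell^{\hi})$. Thus $b_i^{\hi}=hL^{j-i}$ for $i\le j$, and $b_i^{\hi}=b_i$ for $i>j$. We have $b_i\le b_i^{\hi}$ and $Lb_{i+1}^{\hi}\le b_i^{\hi}$. Put $U_J=B_{s_J}(b^{\hi})$. By \eqref{taylor}, $\supp\hat G_J\subset CU_J$. So $G_J\lesssim G_J*\phi_{U_J}$ by \eqref{dom}. For $s\in\theta\subset J$ define
\[
g_s^{\lo}:=A_\theta*\phi_{U_J},\qquad g_s^{(m)}:=Z^{-1}r_{J,m}*\phi_{U_J}.
\]
Convolve \eqref{split} with $\phi_{U_J}$, multiply by $\rho$, and sum over $J$. We get
\begin{equation}\label{final}
\int_0^1g_s\,ds\lesssim N^{k_0+1}\lambda\int_0^1g_s^{\lo}\,ds+N\sum_m\int_0^1g_s^{(m)}\,ds.
\end{equation}
All these functions have compact Fourier support, so \eqref{final} holds for every fixed $t$.

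Write $\mathcal E=\int_0^1\|g_s\|_1\,ds=\rho\sum_JE_J$. We have $0\le g_s^{\lo}\le1$ and $\int_0^1\|g_s^{\lo}\|_1\,ds=\mathcal E$. The Fourier support of $g_s^{\lo}$ lies in $W_\theta\subset CB_s(b^{\lo})$. By \eqref{scale},
\[
\Big\|\nsup{t}\int_0^1g_s^{\lo}(\cdot,t)\,ds\Big\|_p^p\lesssim V(\ell^{\lo})\,\mathcal E.
\]
The Fourier support of $g_s^{(m)}$ lies in $U_J\subset C(K^2Z)^jB_s(b(\ell^{\hi}))$. By \eqref{scale} and \eqref{rm},
\begin{align*}
\Big\|\nsup{t}\int_0^1g_s^{(m)}(\cdot,t)\,ds\Big\|_p^p&\lesssim V(\ell^{\hi})\,(K^2Z)^j\Big(\frac{K2^m}Z\Big)^nN^{k_0}K^{3j}2^{-mj}\,\mathcal E\\
&=V(\ell^{\hi})\,N^{k_0}K^{5j+n}\Big(\frac{2^m}Z\Big)^{n-j}\mathcal E\\
&\le V(\ell^{\hi})\,N^{k_0}K^{6n}\,\mathcal E.
\end{align*}
There are at most $N$ values of $m$, and $\lambda^p\lesssim\sigma^{-(n+1)^2}$. So \eqref{final} proves Proposition \ref{key}.

\section{Proofs of Lemma \ref{geo} and Lemma \ref{cutoff}}\label{S5}

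\subsection{Proof of Lemma \ref{geo}}
Put $y_i=(s_I-s_{\theta_i})/|I|$. Then $|y_i|\le1$, and $|y_i-y_{i'}|\ge\sigma$ for $i\ne i'$. Let $1\le m\le j$. Since $|\zeta_{\theta_i}|\lesssim h/K$, Taylor's formula at $s_{\theta_i}$ gives
\[
P_{\zeta_{\theta_i}}^{(j-m)}(s_I)=\frac hK|I|^m\Big(\frac{y_i^m}{m!}+O(|I|)\Big).
\]
We have $|\nu||I|\lesssim1$. So by the definition of $W_I$,
\[
P_{\zeta_i}^{(j-m)}(s_I)=\frac hK|I|^m\Big(\nu\frac{y_i^m}{m!}+O(\Lambda)\Big).
\]
Suppose that $\sum_i(-1)^i\zeta_i=0$. As $|\nu|>\sigma^{-j-1}$, it follows that
\[
\sum_{i\text{ odd}}y_i^m-\sum_{i\text{ even}}y_i^m=O(\Lambda\sigma^{j+1}),\qquad1\le m\le j.
\]
By Newton's identities, the coefficients of $\prod_{i\text{ odd}}(y-y_i)$ and $\prod_{i\text{ even}}(y-y_i)$ differ by $O(\Lambda\sigma^{j+1})$. At $y=y_1$ the first polynomial vanishes, while the second has modulus at least $\sigma^j$. This is impossible when $\Lambda\sigma$ is small.

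\subsection{Proof of Lemma \ref{cutoff}}
Write $\Phi(s)=\xi\cdot\gamma(s)$. Choose powers of two $\lambda_0\le\lambda_1$ with $\lambda_0\approx R^{1/n}$ and $\lambda_1\approx R^{1/2}$, such that $|\Phi^{(i)}|\le\lambda_1^2$ for $2\le i\le n$ and $|\xi|\le2R$. For dyadic $\lambda\in[\lambda_0,\lambda_1]$ put
\[
u_\lambda=\prod_{i=2}^n\eta(\lambda^{-i}\Phi^{(i)}),\qquad v_{\lambda_0}=u_{\lambda_0},\qquad v_\lambda=u_\lambda-u_{\lambda/2}\quad(\lambda>\lambda_0).
\]
Then $\sum_\lambda v_\lambda=1$ for $|\xi|\le2R$. Define
\[
m(s,\xi):=\sum_\lambda v_\lambda\,\eta(R^{-\varepsilon}\lambda^{-1}\Phi').
\]
For any vector $y$, the function $\xi\mapsto\eta(\xi\cdot y)$ is the Fourier transform of a measure of mass at most $\|\check\eta\|_1$. This gives (i).

For (iii), write $(1-m)w=\sum_\lambda a_\lambda$ with $a_\lambda=wv_\lambda(1-\eta(R^{-\varepsilon}\lambda^{-1}\Phi'))$. On the support of $a_\lambda$ we have $|\Phi'|\ge R^\varepsilon\lambda$ and $|\Phi^{(i)}|\lesssim_i\lambda^i$ for all $i\ge2$. For $i>n$ the latter holds because $R\lesssim\lambda^n$. Consequently, on this support,
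\[
|\partial_s^ka_\lambda|\lesssim_k\lambda^k,\qquad|\partial_s^k(1/\Phi')|\lesssim_kR^{-\varepsilon}\lambda^{k-1}.
\]
Each integration by parts thus gains $R^{-\varepsilon}$. The derivative in $t$ costs only a factor $R$. This proves (iii).

For (ii), we use the standard sublevel set estimate: if $|f^{(k)}|\ge\mu$ on an interval and $k\geq1$, then $\{|f|\le\delta\}$ has measure $O((\delta/\mu)^{1/k})$ there. By nondegeneracy, $[0,1]$ is a union of $O(1)$ intervals, on each of which $|\Phi^{(k)}|\gtrsim R$ for some $1\le k\le n$. Fix one of them. If $k=1$, then $m$ vanishes on it. So let $k\ge2$. The term $\lambda=\lambda_0$ is supported in a set of measure
\[
\lesssim(R^\varepsilon\lambda_0/R)^{1/(k-1)}\lesssim R^{\varepsilon-1/n}.
\]
Let $\lambda>\lambda_0$ and $v_\lambda(s)\ne0$. Then $R\lesssim|\Phi^{(k)}(s)|\le2\lambda^k$, and $|\Phi^{(i)}(s)|>(\lambda/2)^i$ for some $2\le i\le n$. Since $|\Phi^{(i)}|\lesssim R\lesssim\lambda^k$ and $\lambda$ is large, we must have $i\le k$. By Rolle's theorem, the set $\{|\Phi^{(i)}|>(\lambda/2)^i\}$ then consists of $O(1)$ intervals. In each of them, $\{|\Phi'|\le2R^\varepsilon\lambda\}$ has measure $O(R^\varepsilon/\lambda)$. Summing over $\lambda>\lambda_0$ proves (ii).

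\section{Proof of Theorem \ref{erg}}\label{S6}

Here $n<p<\infty$. For a finite real measure $\mu$ on $\R^n$, put $\pi(\mu)x=\int\pi_y(x)\,d\mu(y)$. We use the Calder\'on transference principle in the following form. If $\|\sup_t^+\mu_t*f\|_p\le C\|f\|_p$ for all $f\in L_p(\N_n)$, then
\begin{equation}\label{trans}
\Big\|\nsup{t}\pi(\mu_t)x\Big\|_p\le2C\|x\|_p,\qquad x\in L_p(\M).
\end{equation}
To see this, we may take $x=x^*$ and finitely many $t$. Let $D_r$ be the ball of radius $r$ about the origin, and put $f_r(y)=1_{D_r}(y)\pi_{-y}x$. By dominated convergence, the error
\[
\epsilon_{t,r}(y):=\mu_t*f_r(y)-1_{D_r}(y)\pi_{-y}(\pi(\mu_t)x)
\]
has $L_p$ norm $o(|D_r|^{1/p})$ as $r\to\infty$. Let $a$ be a nearly optimal majorant of the $\pm\mu_t*f_r$. Then
\[
\pm\pi(\mu_t)x\le\frac1{|D_r|}\int_{D_r}\pi_y\Big(a(y)+\sum_{t'}|\epsilon_{t',r}(y)|\Big)dy.
\]
H\"older's inequality and $r\to\infty$ give \eqref{trans}.

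Let $\mu_t$ be the image of $w(s)\,ds$ under $t\gamma$. Theorem \ref{main} and \eqref{trans} give the maximal inequality in Theorem \ref{erg}. Next we show that
\begin{equation}\label{lim}
\lim_{t_0\to0}\Big\|\nsup{t\le t_0}(\A_t^\pi x-x)\Big\|_p=0,\qquad\lim_{t_0\to\infty}\Big\|\nsup{t\ge t_0}(\A_t^\pi x-\mathsf Fx)\Big\|_p=0.
\end{equation}
By the maximal inequality, it suffices to check this on a set with dense span. It is trivial for fixed points of $\pi$.

Let $\psi$ be a real Schwartz function whose Fourier transform is compactly supported and equals $1$ near $0$, and put $\psi_r=r^{-n}\psi(\cdot/r)$. Then $\pi(\psi_r)x\to x$ in $L_p(\M)$ as $r\to0$. By the mean ergodic theorem, $\pi(\psi_r)x\to\mathsf Fx$ as $r\to\infty$. So it suffices to treat $x=\pi(\Psi)x_0$, where $x_0=x_0^*\in L_p(\M)$ and $\Psi=\psi_r-\psi_{r'}$. For such $x$ we have $\mathsf Fx=0$.

For $t\le t_0\le1$, we have $|\mu_t*\Psi-\Psi|\lesssim_\Psi t_0\,\phi$. Hence $\pm(\A_t^\pi x-x)\lesssim_\Psi t_0\,\pi(\phi)|x_0|$, which gives the first limit. Next, $\hat\Psi$ is compactly supported away from the origin. So Proposition \ref{local}, rescaled to each interval $[2^k,2^{k+1}]$ and summed over $k$, gives for large $t_0$ and some $\delta>0$
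\[
\Big\|\nsup{t\ge t_0}\mu_t*\Psi*f\Big\|_p\lesssim_\Psi t_0^{-\delta}\|f\|_p.
\]
By \eqref{trans}, the second limit follows.

Finally, let $(y_t)$ be either of the families in \eqref{lim}, with $x=x^*$. There are $a_k\ge0$ with $\|a_k\|_p\le4^{-k}$ such that $\pm y_t\le a_k$ for all $t$ close enough to the limit. The projections $e_m=\bigwedge_{k\ge m}1_{[0,2^{-k}]}(a_k)$ satisfy
\[
\tau(1-e_m)\le\sum_{k\ge m}2^{-kp},\qquad\lim_t\|e_my_te_m\|_\infty=0.
\]
This is bilateral almost uniform convergence. A general $x$ is handled through its real and imaginary parts, and the proof of Theorem \ref{erg} is complete.

\end{document}
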